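\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,array}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\un}{^{\textup{un}}}
\newcommand{\tauex}[1]{\tau_{\textup{ex},#1}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}

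\begin{document}

\title{On the fields of semistable reduction of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every level $N$ and every prime $p$, including $p=2$, we determine the smallest extension of $\Q_p\un$ over which $J_0(N)$ has semistable reduction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $A$ be an abelian variety over $\Q_p$, and let $\Q_p\un$ be the maximal unramified extension of $\Q_p$. By Grothendieck \cite{SGA7}, there is a smallest finite extension $L(A)\supseteq\Q_p\un$ over which $A$ is semistable. We call it the \defi{inertial field} of $A$ and write $e(A)$ for its degree. If $A$ is the Jacobian of a curve of genus at least $2$, then $L(A)$ is also the smallest extension over which the curve has a stable model \cite{DM}. In this article, we compute this field for the modular curves $X_0(N)$.

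Write $N=p^nM$ with $p\nmid M$. When $n\le1$, no extension is needed, by Deligne--Rapoport \cite{DR}. Away from small primes, stable models were found by Edixhoven \cite{Edi} for $n=2$ and by McMurdy--Coleman \cite{MC} for $n=3$. Weinstein \cite{Wei16} later described semistable models in arbitrary level for odd $p$.

The field itself can be approached through the local Galois representations of newforms. In this way, Krir \cite{Kri} constructed an explicit extension over which $J_0(N)$ is semistable, giving an upper bound. In the other direction, Weinstein \cite[\S5]{Wei09} used the existence of newforms with prescribed inertial type to construct an explicit subfield of $L(J_1(p^n))$ for odd $p$. To our knowledge, the exact field for $J_0(N)$ in arbitrary level has remained unknown.

The main difficulty is at $p=2$. For odd $p$, inertial types are induced from four quadratic algebras, and their wild parts are independent of one another. For $p=2$ there are eight algebras, the fields they give overlap, and exceptional types appear as well. For a single elliptic curve over $\Q_2$, the possible types and their fields are listed by Demb\'el\'e--Freitas--Voight \cite{DFV}. Here the conductor is unbounded, and we must understand all the types together.

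\subsection{Main result}

Let $F$ be the compositum of the quadratic extensions of $\Q_p$; for $p=2$ we have $F=\Q_2(\zeta_{24})$. By the \defi{class field} of an open subgroup $H\le\calO_F^\times$, we mean the extension of $F\un$, abelian over $F$, with Galois group $\calO_F^\times/H$. Let $E_1$ and $E_2$ be the inertial fields at $2$ of elliptic curves over $\Q$ of conductor $24$ and $128$, respectively.

\begin{maintheorem*}
Let $N=p^nM$ with $p\nmid M$ and $n\ge2$. Let $L$ be the inertial field of $J_0(N)$ at $p$, and let $e=[L:\Q_p\un]$.
\begin{enumerate}[\upshape(a)]
\item Suppose $p=2$. Then $e$ is given by Table~\textup{\ref{tab:two}}. For $n\ge10$, let $P_n$ be the class field of
\[ \mu_4\cdot\exp\Bigl((\sqrt2)^{\,n-7}\,\Z_2\bigl[\sqrt{-1},\sqrt2,\sqrt5\bigr]\Bigr). \]
Then $L=P_nE_1E_2$ if $M\ge3$, and $L=P_nE_2$ if $M=1$.
\item Suppose $p$ is odd. Then $L$ is the class field of $\mu_4\cdot\bigl(1+(\sqrt p)^{\,n-1}\calO_F\bigr)$ and
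\[ e=\tfrac12(p^2-1)p^{2n-4}, \]
except for the seventeen levels in Table~\textup{\ref{tab:odd}}, where $e$ is as listed.
\end{enumerate}
\end{maintheorem*}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|c|c|c|c|c|c|c}
$n$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $\ge10$\\ \hline\hline
$M=1$ & $1$ & $1$ & $1$ & $2^3$ & $2^4$ & $3\cdot2^7$ & $3\cdot2^{10}$ & $3\cdot2^{14}$ & $3\cdot2^{4n-21}$\\ \hline
$M\ge3$ & $3^{*}$ & $3\cdot2^3$ & $3\cdot2^4$ & $3\cdot2^7$ & $3\cdot2^8$ & $3\cdot2^{11}$ & $3\cdot2^{14}$ & $3\cdot2^{18}$ & $3\cdot2^{4n-18}$
\end{tabular}
\medskip
\caption{The degree $e$ for $p=2$ ($^*$except that $e=1$ for $N=12,28$)}
\label{tab:two}
\end{table}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{4pt}
\begin{tabular}{c||cccccc|ccccc|cccc|cc}
$p$ & \multicolumn{6}{c|}{$3$} & \multicolumn{5}{c|}{$5$} & \multicolumn{4}{c|}{$7$} & \multicolumn{2}{c}{$11$}\\ \hline
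$N$ & 9&18&45&27&81&243 & 25&50&75&100&125 & 49&98&343&686 & 121&1331\\ \hline
$e$ & 1&1&2&12&36&972 & 1&6&6&6&100 & 4&8&196&392 & 12&1452
\end{tabular}
\medskip
\caption{The exceptions for odd $p$}
\label{tab:odd}
\end{table}

The proof also identifies $L$ in the small levels, as a compositum of explicit fields. Part~(b) is a refinement of the results of Krir and Weinstein and uses similar methods. The substance of the paper is part~(a), where the degree grows like the fourth power of $p^n$ in place of its square. We also treat $J_1(N)$ at $2$, though only for $n\ge10$.

\begin{theorem}\label{thm:J1}
Let $N=2^nM$ with $M$ odd and $n\ge10$. Then at $p=2$,
\[ e(J_1(N))=\begin{cases}3\cdot2^{2n+5\lceil n/2\rceil-20},&\text{if $M=1$;}\\ 3\cdot2^{2n+5\lceil n/2\rceil-13},&\text{if $M\ge3$.}\end{cases} \]
\end{theorem}

Our method is to restrict all nonexceptional types to $F$, where they become characters of the single group $\calO_F^\times$. The logarithm takes their common kernel to a lattice that is diagonal in the basis of square roots. Its index is then a volume, so we do not have to list the relations among the types. To decide which types come from newforms, we use the definite quaternion algebra ramified at $p$. No machine computation is needed.

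\subsection{Outline}

Section~\ref{sec:back} collects background on inertial types and quaternionic forms. Section~\ref{sec:odd} treats odd $p$. For $p=2$, we compute the fields cut out by the nonexceptional types in section~\ref{sec:nonexc} and by the exceptional types in section~\ref{sec:exc}. In section~\ref{sec:real} we realize these types by newforms and finish the proofs.

\section{Background on inertial types}\label{sec:back}

Our reference for the local theory is Bushnell--Henniart \cite{BH}.

\subsection{Notation}

A \defi{type} $\tau$ is the restriction to inertia of a two-dimensional complex representation of the Weil group of $\Q_p$ with open kernel; we ignore monodromy operators. We write $L_\tau\supseteq\Q_p\un$ for the fixed field of its kernel and $\cond(\tau)$ for its Artin conductor. Conductors of local objects are always exponents. We identify Galois characters with characters of unit groups by class field theory, and write $a(\chi)$ for the conductor of a character. We say that $\tau$ is \defi{symplectic} if $\det\tau=1$. For a character $\psi$ of $\Z_p^\times$, we have $L_\tau L_{\tau\otimes\psi}=L_\tau L_\psi$.

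All newforms have weight $2$. A newform $f$ has a type $\tau_f$ at $p$, whose determinant is the $p$-part of the character of $f$. Unless $\tau_f$ is trivial, $\cond(\tau_f)$ is the exponent of $p$ in the level of $f$. We say that a symplectic type \defi{occurs for $M$} if it equals $\tau_f$ for a newform with trivial character and level dividing $p^kM$ for some $k$. A type that occurs for $M=1$ occurs for all $M$.

An abelian variety is semistable if and only if inertia acts unipotently on its $\ell$-adic Tate module \cite{SGA7}. So by local--global compatibility \cite{Car},
\begin{equation}\label{eq:comp}
L(J_0(p^nM))=\text{the compositum of the $L_\tau$ with $\cond(\tau)\le n$ and $\tau$ occurring for $M$.}
\end{equation}
Likewise, $L(J_1(N))$ is the compositum of the $L_{\tau_f}$ over all newforms of level dividing $N$.

\subsection{Nonexceptional types}

Let $K\supset\Q_p$ be a quadratic extension, with quadratic character $\eta_K$ of conductor $d_K$. Given a character $\chi$ of $\calO_K^\times$, extend it to $K^\times$, induce, and restrict to inertia. This gives a type $\tau(K,\chi)$, with determinant $\eta_K\chi|_{\Z_p^\times}$. Its conductor is $2a(\chi)$ if $K$ is unramified and $a(\chi)+d_K$ if $K$ is ramified.

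We call $\chi$ \defi{symplectic} if $\chi=\eta_K$ on $\Z_p^\times$, and \defi{anticyclotomic} if $\chi=1$ on $\Z_p^\times$. In either case, the Galois conjugate of $\chi$ is $\chi^{-1}$ (compare \cite[\S2]{DFV}). So the field of $\tau(K,\chi)$ is the extension $K\un(\chi)$ of $K\un$ cut out by $\chi$. We also allow $K=\Q_p$. In this case we put $\eta_K=1$ and $\tau(K,\chi)=\chi\oplus\chi^{-1}$, of conductor $2a(\chi)$, and we call every $\chi$ symplectic.

Every symplectic type is of the form $\tau(K,\chi)$ with $\chi$ symplectic, except when $p=2$ and the type comes from a representation with projective image $A_4$ or $S_4$. Types of this last kind are \defi{exceptional}.

\subsection{Quaternionic forms}\label{sec:quat}

Let $\Delta$ be the quaternion division algebra over $\Q_p$, with maximal order $\calO_\Delta$, maximal ideal $\fP$, and $U_\Delta^k=1+\fP^k$. A type is \defi{supercuspidal} if it comes from an irreducible representation of the Weil group. Such a type $\tau$ corresponds to an irreducible representation of $\Delta^\times$ of dimension greater than $1$, up to unramified twist. Let $\theta_\tau$ be an irreducible constituent of its restriction to $\calO_\Delta^\times$; it determines $\tau$. We use the following facts \cite[\S\S41, 54--56]{BH}.

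\begin{enumerate}[(Q1)]
\item We have $\cond(\tau)\le k+1$ if and only if $\theta_\tau$ is trivial on $U_\Delta^{k}$. The group $\Z_p^\times$ acts through $\det\tau$, so $a(\det\tau)\le\cond(\tau)/2$. Twisting $\tau$ by $\psi$ twists $\theta_\tau$ by $\psi\circ\nrd$, and $\cond(\tau\otimes\psi)\le\max(\cond(\tau),2a(\psi))$, with equality if the two terms differ.
\item If $\cond(\tau)$ is even and minimal among the twists of $\tau$, then $\tau$ is induced from the unramified quadratic extension. In particular, every irreducible type has a twist of odd conductor.
\item If $\cond(\tau)=2k+1$, then the representation of $\Delta^\times$ is induced from a character of $\Q_p(\beta)^\times U_\Delta^k$, where $\beta$ is a uniformizer of $\Delta$. On $U_\Delta^k$ this character is
\[ 1+x\mapsto\Psi(\trd(p^{-k}\beta x)), \]
where the additive character $\Psi$ is trivial on $p\Z_p$ but not on $\Z_p$. Thus $\theta_\tau$ is a direct sum of distinct eigenlines for $U_\Delta^k$, indexed by the conjugates of $\beta$ modulo $\fP^{k+1}$. If $p$ is odd, then $\tau$ is induced from $\Q_p(\beta)$.
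\end{enumerate}

An element $\gamma\in\calO_\Delta^\times$ with reduction $\bar\gamma\in\F_{p^2}^\times$ multiplies a class in $\fP/\fP^2$ by $\bar\gamma^{1-p}$ under conjugation. Hence
\begin{equation}\label{eq:free}
\text{if $\bar\gamma\notin\F_p$, then $\gamma$ preserves none of the lines in (Q3).}
\end{equation}

Now consider the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. The unit group $\Gamma$ of a maximal order is a finite group of elements of reduced norm $1$. It embeds in $\calO_\Delta^\times$ and acts on $\PP^1(\Z/M)$. We write $\Gamma_x$ for the stabilizer of a point $x$. If $M\ge2$, every element of $\Gamma$ other than $\pm1$ acts nontrivially, since it generates a maximal quadratic order and so is not scalar modulo any prime.

\begin{lemma}\label{lem:JL}
A supercuspidal type $\tau$ is the type of a newform on $\Gamma_1(p^k)\cap\Gamma_0(M')$, for some $k$ and some $M'\mid M$, if and only if $\theta_\tau$ has a nonzero vector fixed by some $\Gamma_x$. The same holds for $\Gamma_1(p^kM')$, with $x$ running over the primitive vectors of $(\Z/M)^2$.
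\end{lemma}

\begin{proof}
The quaternionic forms of weight $2$, with the given level away from $p$, are the locally constant functions on a finite disjoint union of spaces $\Gamma_x\backslash\calO_\Delta^\times$. Apply Frobenius reciprocity and the Jacquet--Langlands correspondence \cite{JL}.
\end{proof}

We will also use the following observation. Let $\xi$ be a character of an open subgroup $Y\le\calO_\Delta^\times$. Then
\begin{equation}\label{eq:xi}
\text{if $\xi$ is trivial on $Y\cap\Gamma_x$, some irreducible $\theta$ containing $\xi$ has a $\Gamma_x$-fixed vector.}
\end{equation}
Indeed, $\xi$ extends to a function on $\Gamma_x\backslash\calO_\Delta^\times$ supported on $\Gamma_xY$.

\section{Inertial fields for odd \texorpdfstring{$p$}{p}}\label{sec:odd}

\subsection{Setup}

In this section $p$ is odd. Consider the types $\tau(K,\chi)$ in \eqref{eq:comp}, and write $\chi=\chi_t\chi_w$ with $\chi_t$ tame and $\chi_w$ of $p$-power order. Let $t$ be the least common multiple of the degrees $[K\un(\chi_t):\Q_p\un]$. Such a degree divides $p-1$ if $K=\Q_p$, divides $p+1$ if $K$ is unramified quadratic, and equals $4$ if $K$ is ramified. So $t$ divides $(p^2-1)/2$.

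For each of the four fields $K$, let $w_K$ be the order of the group generated by the $\chi_w$. The group of all possible $\chi_w$ is filtered by the conductor of $\tau(K,\chi)$, with steps of order $p$. The steps are at conductors $3,5,7,\dots$ for the two ramified $K$, and at $4,6,8,\dots$ for the other two. Hence $\prod_Kw_K$ divides $p^{2n-4}$.

\begin{lemma}\label{lem:product}
We have $e=t\prod_Kw_K$.
\end{lemma}

\begin{proof}
Composition with $\Nm_{F|K}$ is injective on characters of $p$-power order, and $\Gal(F\,|\,\Q_p)$ acts on $\chi_w\circ\Nm_{F|K}$ through $\eta_K$. The four characters $\eta_K$ are distinct and $p$ is odd, so the four groups are independent. A tame extension of $\Q_p\un$ is determined by its degree, and the result follows.
\end{proof}

\subsection{The wild part}

\begin{proposition}\label{prop:wild}
We have $\prod_Kw_K=p^{2n-4}$, except that the product is $3$, $3^2$, $3^5$ for $N=27$, $81$, $243$.
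\end{proposition}

\begin{proof}
First let $K=\Q_p$, and let $a(\chi)=m\ge2$. Then $a(\chi^2)=m$. By the dimension formula \cite{CO}, the space $S_2(\Gamma_0(p^mM),\chi^2)$ is nonzero unless $p^mM=9$. Its newforms have type $\chi^2\oplus1$, and twisting matches them with the forms of type $\chi\oplus\chi^{-1}$. So this type occurs for $M$ exactly when $p^mM\ne9$.

Next let $k\ge1$, and let $\xi$ be a nontrivial character of $Y=\Z_p^\times U_\Delta^k$ that is trivial on $\Z_p^\times U_\Delta^{k+1}$. If $Y\cap\Gamma_x=\{\pm1\}$ for some $\Gamma_x$, then \eqref{eq:xi} gives a supercuspidal type of conductor $k+2$ occurring for $M$. For $k$ even, it is induced from the unramified quadratic extension. For $k$ odd, we obtain each ramified $K$ by varying $\xi$, by (Q3).

The condition on $\Gamma_x$ can fail only through an element of order $p$, so only if $p=3$. Then $\Gamma/\{\pm1\}\simeq S_3$, and its elements of order $3$ do not lie in $\Z_3^\times U_\Delta^2$. If $M\ge2$, they move some point $x$. So the only remaining case is $p=3$, $k=1$, $M=1$. The one newform of level $27$ has CM by $\Q(\sqrt{-3})$, so here $K=\Q_3(\sqrt{-3})$ occurs and $K=\Q_3(\sqrt3)$ does not.

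Thus every step occurs, except when $p=3$ and $M=1$, where we miss the first step for $K=\Q_3(\sqrt3)$ and for $K=\Q_3$. For these two fields the groups of $\chi_w$ are cyclic. So the first step is recovered from the second, at $n=5$ and $n=6$ respectively.
\end{proof}

\subsection{The tame part}

\begin{proposition}\label{prop:tame}
We have $t=(p^2-1)/2$, except that
\begin{itemize}
\item $t=1$ for $N=9,18,25$, and $t=2$ for $N=45$;
\item $t=4$ for $N=49,125,343$, and $t=6$ for $N=50,75,100$;
\item $t=8$ for $N=98,686$, and $t=12$ for $N=121,1331$.
\end{itemize}
\end{proposition}

\begin{proof}
If $n\ge3$, then a ramified $K$ occurs, so $4\mid t$. A symplectic supercuspidal type of conductor $2$ is $\chi\oplus\chi^{-1}$, where $\chi$ is a character of $\F_{p^2}^\times/\F_p^\times$ with $\chi^2\ne1$, and $\theta_\tau=\chi$.

Suppose $p=3$; we may assume $n=2$. The character of order $4$ occurs if some point of $\PP^1(\Z/M)$ is moved by all three involutions of $\Gamma/\{\pm1\}$. Each involution has $\nu$ fixed points, where $\nu$ is the number of roots of $X^2+1$ modulo $M$. We have $\#\PP^1(\Z/M)>3\nu$ unless $M=1,2,5$. The curves $X_0(9)$ and $X_0(18)$ have genus $0$, and the only newform of level $45$ is a quadratic twist of the one of level $15$.

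Now suppose $p\ge5$. Let $\chi$ be a character of $\F_p^\times$ of order $p-1$. Then $\chi^2$ defines a cyclic cover of $X_0(pM)$, branched exactly at the $\nu$ elliptic points. Therefore
\[ 2\dim S_2(\Gamma_0(pM),\chi^2)=2g(X_0(pM))-2+\nu. \]
Inspecting the curves of genus at most $1$, we find that this vanishes exactly for
\[ pM=5,\ 10,\ 15,\ 20,\ 7,\ 14,\ 11. \]
Outside these cases, $(p-1)\mid t$. In these cases $(p-1)/2$ is prime, so the nontrivial even characters modulo $p$ are all conjugate. The tame types with $K=\Q_p$ then contribute at most $2$ to $t$.

The groups $\Gamma/\{\pm1\}$ have order at most $3$. Some $\Gamma_x$ equals $\{\pm1\}$ if $M\ge2$ or $p\ge13$, and then $(p+1)\mid t$ by Lemma~\ref{lem:JL}. For $M=1$, the orders of the groups $\Gamma/\{\pm1\}$ are $3$ for $p=5$, $2$ for $p=7$, and both $2$ and $3$ for $p=11$. So no tame supercuspidal type occurs for $p=5$. Those that occur have order $4$ for $p=7$, and orders $3,4,6$ for $p=11$. This gives the result for $n=2,3$.

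Finally let $n\ge4$. We saw that all types of conductor $4$ with $K=\Q_p$ occur, so $(p-1)\mid t$. For a symplectic supercuspidal type of conductor $4$, the representation $\theta_\tau$ is a Heisenberg--Weil representation of dimension $p$. Its restriction to $\mu_{p^2-1}/\mu_{p-1}$ contains all characters but one \cite[\S\S22, 54]{BH}. At least two of these $p+1$ characters are trivial on $\Gamma$. So all such types occur, and $(p+1)\mid t$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part \textup{(b)}]
The degrees follow from Lemma~\ref{lem:product} and Propositions~\ref{prop:wild} and~\ref{prop:tame}. A symplectic type of conductor at most $n$ has both ramification breaks at most $n/2-1$ over $\Q_p$, hence at most $n-2$ over $F$. So $L$ lies in the class field of $1+(\sqrt p)^{n-1}\calO_F$, which has degree $2(p^2-1)p^{2n-4}$ over $\Q_p\un$. Outside Table~\ref{tab:odd}, the field $L$ contains $F\un$ and has index $4$ in this class field, so it is the fixed field of $\mu_4$.
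\end{proof}

\section{Nonexceptional types for \texorpdfstring{$p=2$}{p=2}}\label{sec:nonexc}

\subsection{Setup and statement of result}

From now on $p=2$. For every $n\ge2$, let $P_n$ be the compositum of the fields of all nonexceptional symplectic types of conductor at most $n$. The next theorem shows that this agrees with the notation of the Main Theorem.

\begin{theorem}\label{thm:Pn}
The degree $[P_n:\Q_2\un]$ equals $3,3,6,48,96,96$ for $n=2,\dots,7$, and it equals $3\cdot2^{4n-24}$ for $n\ge8$. For $n\ge10$, the field $P_n$ is the class field given in the Main Theorem.
\end{theorem}

Let $D$ run over $\pm1,\pm5,\pm2,\pm10$, and put $K_D=\Q_2(\sqrt D)$. Write $\calO_D$ for its valuation ring, $\fp_D$ for the maximal ideal, $U_D^a=1+\fp_D^a$, and $\eta_D=\eta_{K_D}$. Let $N_D$ be the kernel of $\eta_D$ on $\Z_2^\times$. The condition $\cond\tau(K_D,\chi)\le n$ reads $a(\chi)\le a_D$, with $a_D$ as in Table~\ref{tab:data}. The table also defines integers $s_D=s_D(n)$, whose sum over the eight values of $D$ is $4n-28$.

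\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|c}
$D$ & $1,\ 5$ & $-1,\ -5$ & $\pm2,\ \pm10$\\ \hline\hline
$d_{K_D}$ & $0$ & $2$ & $3$\\ \hline
$a_D$ & $\lfloor n/2\rfloor$ & $n-2$ & $n-3$\\ \hline
$s_D$ & $\lfloor n/2\rfloor-3$ & $\lfloor n/2\rfloor-3$ & $\lceil n/2\rceil-4$
\end{tabular}
\medskip
\caption{Conductor bounds for the eight fields $K_D$}
\label{tab:data}
\end{table}

Let $X_D(n)$ be the group generated by the symplectic characters of $\calO_D^\times$ of conductor at most $a_D$. For ramified $K_D$, such characters exist if and only if $\eta_D$ is trivial on $\Z_2^\times\cap U_D^{a_D}$. This means $n\ge5$ for $D=-1,-5$, and $n\ge8$ for even $D$. When they exist and $D\ne1$, the group $X_D(n)$ consists of all symplectic and anticyclotomic characters of conductor at most $a_D$. Their common kernel is $N_DU_D^{a_D}$.

For $D\ne1$, put $A_{D,j}=\Z_2[2^j\sqrt D]^\times$. Whenever $a_D\ge1$, we have
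\begin{equation}\label{eq:order}
\Z_2^\times U_D^{a_D}=(\Z_2+\fp_D^{a_D})^\times=A_{D,s_D+2}.
\end{equation}
Since $[A_{D,j}:A_{D,j+1}]=2$, we obtain the following.

\begin{lemma}\label{lem:step}
Let $n\ge9$. For each of the four $D$ with $D\not\equiv n\pmod2$, choose a symplectic type $\tau(K_D,\chi)$ of conductor $n$. The fields of these four types generate $P_n$ over $P_{n-1}$.
\end{lemma}

\begin{proof}
The index $[X_D(n):X_D(n-1)]$ is $2$ for these $D$ and $1$ for the others.
\end{proof}

We need two more facts about these unit groups. Put $u_D=1+2\sqrt D$ for odd $D\ne1$, and $u_D=1+\sqrt D$ for even $D$.

\begin{lemma}\label{lem:units}
The following statements hold for $D\ne1$.
\begin{enumerate}[\upshape(a)]
\item Suppose $j\ge1$, or $j=0$ and $D$ is even. The coefficient of $\sqrt D$ in $\log x$ defines an isomorphism $A_{D,j}/\Z_2^\times\to2^j\Z_2$.
\item If $K_D$ is ramified, then $X_D(8)$ consists of all symplectic and anticyclotomic characters of order dividing $4$. The $2$-part of $X_5(8)$ has exponent $4$.
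\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $x=c(1+y\sqrt D)$ with $c\in\Z_2^\times$ and $y\in2^j\Z_2$. The coefficient is
\[ y+Dy^3/3+D^2y^5/5+\cdots, \]
which has the same valuation as $y$.

For (b), part (a) shows that $A_{D,0}$ is topologically generated by $\Z_2^\times$ and $u_D$, together with $\sqrt D$ when $D$ is odd. Expanding, we find
\begin{equation}\label{eq:fourth}
u_D^4\in1+8\Z_2[\sqrt D]\ \text{ for odd $D$},\qquad u_D^4\in U_D^5\ \text{ for even $D$}.
\end{equation}
So for $n=8$, the group $N_DU_D^{a_D}$ contains all fourth powers in $A_{D,0}$. Its quotient by $N_D$ is $A_{D,s_D+2}/\Z_2^\times$, which is topologically generated by $u_D^4$ by (a). This proves (b).
\end{proof}

\subsection{Conductor at least 8}

Let $n\ge8$ and $U=\calO_F^\times$. The field $P_n$ contains $F\un$ and is abelian over $F$. It is the class field of
\[ H_n=\bigl\{u\in U:\ \Nm_{F|\Q_2}u\in U_1^{a_1}\text{ and }\Nm_{F|K_D}u\in N_DU_D^{a_D}\text{ for all }D\ne1\bigr\}. \]
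Write $\log u=\sum_Dt_D\sqrt D$ with $t_D\in\Q_2$. Then
\begin{equation}\label{eq:lognorm}
\log\Nm_{F|\Q_2}u=8t_1,\qquad\log\Nm_{F|K_D}u=4t_1+4t_D\sqrt D\quad(D\ne1).
\end{equation}
Put $B_n=\bigoplus_D2^{s_D}\Z_2\sqrt D=(\sqrt2)^{\,n-7}\Z_2[\sqrt{-1},\sqrt2,\sqrt5]$.

\begin{proposition}\label{prop:log}
For $n\ge8$, the logarithm maps $H_n$ onto $B_n$ with kernel $\mu_4$.
\end{proposition}

\begin{proof}
The kernel of the logarithm on $U$ is $\mu_{24}$. The norm of $\sqrt{-1}$ to every $K_D$ is $1$. The norm of $\zeta_8$ to $K_{-1}$ is $-1$, on which a symplectic character is nontrivial. The norm of $\zeta_3$ to $K_5$ is $\zeta_3\notin\Z_2^\times U_5^1$. So $H_n\cap\mu_{24}=\mu_4$.

We have $\log H_n\subseteq B_n$ by \eqref{eq:order}, \eqref{eq:lognorm}, and Lemma~\ref{lem:units}(a). For the reverse inclusion, suppose first that $n\ge10$. Then $B_n\subseteq2\sqrt2\,\calO_F$, where the exponential converges. Let $\sum t_D\sqrt D\in B_n$. Then $8t_1\in\fp_1^{a_1}$, and we claim that
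\[ 4t_1+4t_D\sqrt D\in8\Z_2+\fp_D^{a_D}\qquad(D\ne1). \]
Indeed, $4t_D\in8\Z_2$ for odd $D$. Moreover, $\fp_D^{a_D}$ contains $2^{s_D+2}(1+\sqrt D)$ for odd $D\neq1$, and $2^{s_D+2}\sqrt D$ for even $D$. Since $\exp(8\Z_2)$ consists of squares, it lies in $N_D$. Hence $\exp B_n\subseteq H_n$.

For $n=8,9$ we exhibit units. If $u\in\calO_D^\times$ with $D\neq1$, then its norm from $F$ is $u^4$ in $K_D$, the square of an element of $\Z_2^\times$ in the other quadratic fields, and a fourth power in $\Q_2$. For $D=-1,-5$ we have $U_D^6=(1+8\Z_2)U_D^7$. So \eqref{eq:fourth} shows that $\sqrt5$, $u_5$, $u_{-1}$, $u_{-5}$ lie in $H_9$, and that $u_D\in H_8$ for even $D$.

The quotient $B_9/B_{10}$ has basis $2\sqrt D$ for odd $D$, and $B_8/B_9$ has basis $\sqrt D$ for even $D$. We have $\log\sqrt5\in2\Z_2^\times$ and $\log u_D\in\Q_2+\Q_2\sqrt D$. By Lemma~\ref{lem:units}(a), the logarithms of our units generate these two quotients.
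\end{proof}

\begin{lemma}\label{lem:volume}
Let $B=\bigoplus_D2^{r_D}\Z_2\sqrt D$ be contained in $2\sqrt2\,\calO_F$. The class field of $\mu_4\exp B$ has degree $3\cdot2^{4+\sum r_D}$ over $\Q_2\un$.
\end{lemma}

\begin{proof}
Give $\calO_F$ volume $1$, so that $U$ has volume $3/4$. The discriminant of $F$ has valuation $\sum_Dd_{K_D}=16$. The lattice $\bigoplus\Z_2\sqrt D$ has discriminant $\prod_D8D$, of valuation $28$, so it has volume $2^{-6}$. The exponential is an isometry on $2\sqrt2\,\calO_F$. Thus $\mu_4\exp B$ has volume $2^{-4-\sum r_D}$, and index $3\cdot2^{2+\sum r_D}$ in $U$. Finally, $[F\un:\Q_2\un]=4$.
\end{proof}

For $n\ge10$, Proposition~\ref{prop:log} gives $H_n=\mu_4\exp B_n$, so $[P_n:\Q_2\un]=3\cdot2^{4n-24}$. It also gives $[H_n:H_{n+1}]=[B_n:B_{n+1}]=16$ for all $n\ge8$. This proves Theorem~\ref{thm:Pn} for $n\ge8$.

\subsection{Small conductor}\label{sec:small}

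Let $Q=\Gal(F\,|\,\Q_2)$, and let $Z$ be the group of $Q$-invariant characters of $F^\times$ of order at most $2$. The inflation--restriction sequence identifies $Z$ with the kernel of $H^2(Q,\F_2)\to H^2(\Q_2,\F_2)$. Here $H^2(Q,\F_2)$ is the space of quadratic forms in the classes $x,y,z$ of $-1,2,5$, and the map is given by the Hilbert symbol. So $Z$ has basis
\[ y^2,\quad z^2,\quad xy,\quad xz,\quad x^2+yz. \]
The form $z^2$ corresponds to the unramified character. Thus the restriction $\overline Z$ of $Z$ to $U$ has order $16$. Let $W\supset F\un$ be the corresponding extension of degree $16$.

For $D=-1,-5$, choose a symplectic character $\chi_D$ of conductor $3$, and put $S_D=K_D\un(\chi_D)$. The character $\chi_D$ has order $4$ and generates $X_D(5)$. We take the uniformizers $\varpi_{-1}=1+\sqrt{-1}$ of $K_{-1}$ and $\varpi_{-5}=1+\sqrt3$ of $K_{-5}=\Q_2(\sqrt3)$. Put $\kappa_D=\varpi_D^4/4$, so that
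\[ \kappa_{-1}=-1,\qquad\kappa_{-5}=7+4\sqrt3. \]
These are squares of units, and they are congruent to $-1$ modulo $4$. Hence $\chi_D(\kappa_D)=-1$, and the characters trivial on $\kappa_D$ form a subgroup of index $2$ in $X_D(8)$.

\begin{lemma}\label{lem:W}
The following statements hold.
\begin{enumerate}[\upshape(a)]
\item Let $\chi\in X_D(8)$ have $2$-power order, with $\chi(\kappa_D)=1$ if $D=-1,-5$. Then $K_D\un(\chi)\subseteq W$.
\item We have $P_8=WS_{-1}S_{-5}(\sqrt[3]2)$, where $[WS_{-1}:W]=[WS_{-1}S_{-5}:WS_{-1}]=2$.
\item The characters in $X_{-1}(8)$ and $X_{-2}(8)$ together cut out $WS_{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $D=1$, since $\chi$ has order dividing $4$. For $D\ne1$, extend $\chi$ to $K_D^\times$ so that it equals $1$ or $\eta_D$ on $\Q_2^\times$. The extension has order dividing $4$: this holds on units by Lemma~\ref{lem:units}(b), and it holds on the uniformizer $2$, $\sqrt D$, or $\varpi_D$ by inspection. So $\chi^2$ is Galois invariant and trivial on $\Q_2^\times$. It therefore comes from a quadratic character of $\Q_2^\times$, and $\chi\circ\Nm_{F|K_D}\in Z$.

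For independent linear forms $l,l'$, a class $ll'\in Z$ comes from a dihedral extension of $\Q_2$ of degree $8$, cyclic over the quadratic field of $l+l'$. A class $l^2+ll'+l'^2\in Z$ comes from a quaternion extension, cyclic over each of its quadratic subfields. The corresponding quartic characters are anticyclotomic and symplectic, respectively. Now $\overline Z$ is spanned by
\[ y(x+y),\quad z(x+z),\qquad xy,\quad z^2+z(x+y)+(x+y)^2. \]
By Lemma~\ref{lem:units}(b), the first two come from $X_{-1}(8)$ and the last two from $X_{-2}(8)$. Together with (a), this proves (c) and the equality of fields in (b). Each of the two degrees in (b) is at most $2$. They both equal $2$ because $[P_8:F\un]=3\cdot64$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Pn}} for $n\le7$]
The even $D$ do not contribute. Counting characters with \eqref{eq:order}, we find
\[ P_2=P_3=\Q_2\un(\sqrt[3]2),\quad P_4=P_3(\sqrt{-1}),\quad P_5=P_4S_{-1}S_{-5},\quad P_6=P_7=P_5(\sqrt2). \]
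For the last equality, note that $X_D(7)=X_D(6)$ for odd $D$, and that this group is generated by $X_D(5)$ and $\eta_2\circ\Nm$.

For $D=-1,-5$, the group $K_D^\times/\Q_2^\times U_D^2$ is cyclic of order $4$, generated by $\varpi_D$. The character $\chi_D^2$ extends to a faithful character of this group, whose square is unramified. The resulting dihedral extension has class $z(x+z)$ for $D=-1$ and $zx$ for $D=-5$. These have the same nonzero image in $\overline Z$.

So the two characters $\chi_D\circ\Nm_{F|K_D}$ of $U$ have order $4$ and the same square. By Lemma~\ref{lem:W}(b), they generate a group of order $8$. Hence $[P_6:\Q_2\un]=3\cdot4\cdot8=96$. Finally, $\sqrt2\notin P_5$, since the ramification breaks of $P_5$ are at most $3/2$ and $\eta_2$ has break $2$.
\end{proof}

\section{Exceptional types for \texorpdfstring{$p=2$}{p=2}}\label{sec:exc}

\subsection{Symplectic exceptional types}

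The field $\Q_2$ has a unique $S_3$-extension, namely $\Q_2(\zeta_3,\sqrt[3]2)$, and a unique cyclic cubic extension, which is unramified. They give simple Galois modules $V$ and $V'$ of order $4$. By the Euler characteristic formula, $H^1(\Q_2,V)$ and $H^1(\Q_2,V')$ have order $4$. The three nonzero classes for $V$ give three projective representations with image $S_4$. Those for $V'$ are permuted by $\operatorname{Aut}(V')$ and give one projective representation with image $A_4$. These are the four representations found by Weil \cite{Weil}, who showed that each has a lift of conductor at most $7$.

By section~\ref{sec:nonexc}, no nonexceptional symplectic type has conductor $3$ or $7$. So the elliptic curves defining $E_1$ and $E_2$ have exceptional types $\tauex1$ and $\tauex2$. The twists of $\tauex1$ by $\eta_{-1}$ and $\eta_{\pm2}$ have conductors $4$ and $6$, and those of $\tauex2$ have conductor $7$. These eight types are the exceptional types of elliptic curves over $\Q_2$ \cite[\S7]{DFV}.

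\begin{lemma}\label{lem:eight}
Every symplectic exceptional type is one of these eight.
\end{lemma}

\begin{proof}
After an unramified twist, such a type comes from a representation into $\SL_2(\C)$. Two such lifts of a projective representation differ by a quadratic character. In particular, $\tauex1$ and $\tauex2$ have different projective representations. It suffices to show that at most two of the four lift to $\SL_2(\C)$.

The projective representation attached to the zero class has image $S_3$ or $C_3$. It has a lift with unramified determinant, so it lifts to $\SL_2(\C)$. The obstruction for a class $c$ is therefore its image $q(c)\in H^2(\Q_2,\F_2)=\F_2$ under the connecting map of the central extension $Q_8\to V$ or $Q_8\to V'$.

The map $q$ is a quadratic form whose polar form is the cup product induced by the commutator pairing \cite[Proposition~2.9]{PR}. By Tate duality, this polar form is nondegenerate. So $q$ is nonzero on some nonzero class. For $V$, this excludes one of the three representations. For $V'$, it excludes the only one.
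\end{proof}

\subsection{Independence}

\begin{lemma}\label{lem:indep}
Let $P\supseteq\Q_2\un(\sqrt[3]2)$ be a finite compositum of fields of nonexceptional types. Let $\tau_1,\dots,\tau_r$ be exceptional types with distinct projective representations, whose determinants become trivial over $P$. Then
\[ [PL_{\tau_1}\cdots L_{\tau_r}:P]=2^3,\ 2^6,\ 2^{10}\qquad\text{for }r=1,\ 2,\ 4. \]
\end{lemma}

\begin{proof}
The Galois group $G$ of this extension embeds in $Q_8^r$. Let $\overline G$ be its image in the product of the quotients $Q_8/\{\pm1\}$, each of which is $V$ or $V'$. The Weil group acts on $\Gal(P\,|\,\Q_2\un(\sqrt[3]2))$ through a $2$-group, so neither $V$ nor $V'$ is a subquotient of this Galois group. Hence $\overline G$ equals the image of the whole wild inertia group.

The tame quotient of the Galois group has no $H^1$ with coefficients in $V$ or $V'$. So restriction to wild inertia is injective on $H^1(\Q_2,V)$ and on $H^1(\Q_2,V')$. We also have $\operatorname{End}(V)=\F_2$ and $V\not\simeq V'$. It follows that $\overline G$ is the full product for $r\le2$, and that
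\[ \overline G=\{(v,w,v+w,v'):v,w\in V,\ v'\in V'\}\qquad\text{for }r=4. \]

The square of an element of $G$ has entry $-1$ exactly where its image in $\overline G$ is nonzero. These squares generate $\{\pm1\}^r$. For $r=4$, use the elements $(v,0,v,0)$, $(0,v,v,0)$, $(0,0,0,v')$, and $(v,w,v+w,0)$, with $v,w,v'$ nonzero and $v\ne w$. Thus $\#G=2^r\,\#\overline G$.
\end{proof}

By Lemma~\ref{lem:eight}, the compositum of the fields of \emph{all} symplectic types of conductor at most $n$ is
\begin{equation}\label{eq:all}
P_2\quad(n=2),\qquad P_nE_1\quad(3\le n\le6),\qquad P_nE_1E_2\quad(n\ge7).
\end{equation}
By Theorem~\ref{thm:Pn} and Lemma~\ref{lem:indep}, these fields have the degrees in the last row of Table~\ref{tab:two}. Note that $E_1$ and $E_2$ both contain $\sqrt[3]2$.

\section{Realization by newforms for \texorpdfstring{$p=2$}{p=2}}\label{sec:real}

\subsection{Types that occur}

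For $p=2$, the only group $\Gamma$ in section~\ref{sec:quat} is the group of Hurwitz units, and $\Gamma/\{\pm1\}\simeq A_4$. The involutions in this quotient are the classes of $\mathbf i,\mathbf j,\mathbf k$. The elements of order $3$ satisfy the hypothesis of \eqref{eq:free}. Twisting a type does not change the restriction of $\theta_\tau$ to $\Gamma$.

\begin{proposition}\label{prop:M1}
The following statements hold for $M=1$.
\begin{enumerate}[\upshape(a)]
\item Every symplectic type induced from $K_{-1}$ or $K_{-2}$ occurs. The newforms of levels $32$, $64$, and $256$ with trivial character all have such types.
\item Every symplectic type of odd conductor at least $7$ occurs.
\item Every symplectic type induced from $K_{-5}$ of conductor at least $10$ occurs.
\item For $m\ge5$ and $D=1,5$, some symplectic type $\tau(K_D,\chi)$ of conductor $2m$ occurs. For $D=5$, it has a twist of conductor $2m-2$.
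\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the fields $\Q(\sqrt{-1})$ and $\Q(\sqrt{-2})$ have class number $1$, and a symplectic $\chi$ satisfies $\chi(-1)=-1$. So for $D=-2$, every symplectic $\chi$ comes from a Hecke character of infinity type $(1,0)$ that is unramified outside $2$. For $D=-1$, exactly one of $\chi^{\pm1}$ does. The associated CM newform has type $\tau(K_D,\chi)$.

This gives $1$, $1$, and $2+4$ newforms of levels $32$, $64$, and $256$. The genera of $X_0(2^n)$ for $n=4,\dots,8$ are $0,1,3,9,21$, so there are no others.

For (b) and (c), we pass to a twist of conductor $2k+1$ and use (Q3). It suffices to show that $\mathbf i,\mathbf j,\mathbf k$ all move the class of $\beta$ modulo $\fP^{k+1}$. Then $A_4$ has a free orbit on the lines by \eqref{eq:free}, so there is a fixed vector, and Lemma~\ref{lem:JL} applies.

Write $\beta=b_0+b_1\mathbf i+b_2\mathbf j+b_3\mathbf k$. Since $\beta$ is a uniformizer, the $b_r$ lie in $\Z_2$ and exactly two of them are odd. We have $\mathbf i\beta\mathbf i^{-1}-\beta=-2(b_2\mathbf j+b_3\mathbf k)$, and similarly for $\mathbf j$ and $\mathbf k$. So we need
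\begin{equation}\label{eq:need}
2+v_2(b_r^2+b_s^2)\le k\qquad\text{for }1\le r<s\le3.
\end{equation}

In (b), we have $k\ge3$. The central character is trivial on $1+2^{k-1}\in U_\Delta^k$, so $\Psi(b_0)=1$ and $b_0$ is even. Thus two of $b_1,b_2,b_3$ are odd, and \eqref{eq:need} holds.

In (c), the character $\chi$ has order greater than $4$ by Lemma~\ref{lem:units}(b), so the type is irreducible. Write it as $\tau_0\otimes\psi$ with $\cond(\tau_0)=2k+1$. If $k\le3$, then $a(\psi^2)=a(\det\tau_0)\le3$. This gives $a(\psi)\le4$ and $\cond(\tau_0\otimes\psi)\le8$, which is false. So $k\ge4$.

The representation of $\Delta^\times$ attached to $\tau_0$ is isomorphic to its twist by $\eta_{-5}\circ\nrd$, and this character is trivial on $U_\Delta^k$. Comparing the actions on the line of $\beta$, we see that it is trivial on $\Q_2(\beta)^\times$. Hence $\Q_2(\beta)\simeq K_{-5}$, so $b_1^2+b_2^2+b_3^2$ is $5$ times a square. It follows that exactly one of $b_1,b_2,b_3$ is odd, and that the squares of the other two have sum congruent to $4$ modulo $8$. So \eqref{eq:need} holds.

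For (d), let $\omega$ be an even character of conductor $m-1$, and choose $\psi$ with $\psi^2=\omega^{-1}$. Then $a(\psi)=m$. The space $S_2(\Gamma_0(2^{m-1}),\omega)$ has dimension $2^{m-4}-1>0$ \cite{CO}, and twisting by $\psi$ settles the case $D=1$.

For $D=5$, extend $\omega$ trivially to $Y=\Z_2^\times U_\Delta^{2m-3}$. We have $Y\cap\Gamma=\{\pm1\}$, so \eqref{eq:xi} gives a representation $\theta$ with a $\Gamma$-fixed vector. It does not factor through $\nrd$, since a square root of $\omega$ has conductor $m$. We obtain a newform of $2$-power level whose type $\tau_0$ is supercuspidal, with $\det\tau_0=\omega$ and $\cond(\tau_0)\le2m-2$.

If $\tau_0=\tau_1\otimes\psi_1$ with $\cond(\tau_1)<2m-2$, then $a(\psi_1)\le m-1$ by (Q1). Then $\omega=\psi_1^2\det\tau_1$ has conductor at most $m-2$, which is false. So $\tau_0$ has conductor $2m-2$, minimal among its twists, and it is induced from $K_5$ by (Q2). Its twist by $\psi$ is the required type.
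\end{proof}

\begin{proposition}\label{prop:M3}
Let $M\ge3$. Then every irreducible symplectic type occurs for $M$. The symplectic type of conductor $2$ occurs if $M\ne3,7$.
\end{proposition}

\begin{proof}
Let $\tau$ be irreducible and symplectic. By (Q2) and \eqref{eq:free}, an element of order $3$ fixes a nonzero vector of $\theta_\tau$. So $\theta_\tau$ contains the trivial representation or the irreducible three-dimensional representation of $A_4$. The permutation representation on $\PP^1(\Z/M)$ contains both, because $\mathbf i$ acts nontrivially. Hence some $\Gamma_x$ has a fixed vector in $\theta_\tau$.

For the type of conductor $2$, the representation $\theta_\tau$ restricts to a cubic character of $A_4$. We need a point moved by all four subgroups of order $3$. Each of them has $\nu$ fixed points, where $\nu$ is the number of roots of $X^2+X+1$ modulo $M$. For odd $M\ne1,3,7$, we have $\#\PP^1(\Z/M)>4\nu$.
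\end{proof}

\subsection{Proof of the Main Theorem}

It remains to prove part (a). Let $L=L(J_0(2^nM))$.

\begin{proof}[Proof for $M\ge3$]
For $n=2$, Proposition~\ref{prop:M3} applies unless $N=12,28$. There are no newforms of level $4$, $12$, or $28$ with trivial character, so $e=1$ in these two cases.

For $n\ge3$, we show that $L$ is the whole field \eqref{eq:all}. If $n\le7$, that field is generated by the fields of irreducible types: the exceptional ones and the two of conductor $5$. These occur by Proposition~\ref{prop:M3}. For $n\ge8$, the field $L$ also contains $W$, by Proposition~\ref{prop:M1}(a) and Lemma~\ref{lem:W}(c). So it contains $P_8$. By Lemma~\ref{lem:step}, Proposition~\ref{prop:M1}, and induction, it contains $P_n$.
\end{proof}

\begin{proof}[Proof for $M=1$]
The Jacobian is zero for $n\le4$, and the newforms of levels $32$ and $64$ have CM. So no twist of $\tauex1$ occurs, while the four quadratic twists of $\tauex2$ occur by Proposition~\ref{prop:M1}(b). We treat the values of $n$ in turn, using Lemma~\ref{lem:indep} to adjoin $E_2$.

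For $n=5$, we get $L=S_{-1}$, of degree $8$. For $n=6$, we get $L=S_{-1}(\sqrt2)$, of degree $16$. For $n=7$, we get $L=S_{-1}(\sqrt2)E_2$, of degree $16\cdot24$.

For $n=8$, Proposition~\ref{prop:M1}(a) and Lemma~\ref{lem:W} give $L=WS_{-1}E_2$. This has degree $128\cdot24$ and index $2$ in $P_8E_2$.

For $n=9$, we add the groups $X_D(9)$ for the four even $D$. Their subgroups $X_D(8)$ have index $2$ and become trivial over $W$. So the degree is multiplied by at most $16$. On the other hand, adjoining $S_{-5}$ at most doubles the degree and gives $P_9E_2$, and $[P_9E_2:P_8E_2]=16$. So the degree is multiplied by exactly $16$.

For $n\ge10$, all symplectic characters of $\calO_{-5}^\times$ of conductor $8$ occur, by Proposition~\ref{prop:M1}(c). Their ratios include all anticyclotomic characters of conductor at most $6$. One of these is nontrivial on $\kappa_{-5}$, because $\kappa_{-5}\notin A_{-5,3}$. By Lemma~\ref{lem:W}, it follows that $L$ contains $S_{-5}$, and hence $P_8$. By Lemma~\ref{lem:step} and Proposition~\ref{prop:M1}, we conclude that $L=P_nE_2$, of degree $3\cdot2^{4n-21}$.
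\end{proof}

\subsection{The Jacobians \texorpdfstring{$J_1(N)$}{J1(N)}}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:J1}}]
Put $m=\lfloor n/2\rfloor$. Let $P_n'$ be the compositum of the fields of all nonexceptional types of conductor at most $n$, with any determinant. It is the class field of
\[ H_n'=\bigl\{u\in U:\ \Nm_{F|\Q_2}u\in1+2^n\Z_2\text{ and }\Nm_{F|K_D}u\in U_D^{a_D}\text{ for all }D\ne1\bigr\}. \]
By \eqref{eq:lognorm}, as in the proof of Proposition~\ref{prop:log}, we have $H_n'=\mu_4\exp\bigl(\bigoplus2^{r_D}\Z_2\sqrt D\bigr)$, where
\[ r_1=n-3,\qquad r_5=m-2,\qquad r_{-1}=r_{-5}=\lceil n/2\rceil-3,\qquad r_D=\lceil n/2\rceil-4\ \text{ for even $D$}. \]
By Lemma~\ref{lem:volume}, $[P_n':\Q_2\un]=3\cdot2^{2n+5\lceil n/2\rceil-23}$.

We claim that $L'=L(J_1(N))$ contains $P_n'$. It contains $P_n$ by the Main Theorem. It also contains $\zeta_{2^n}$, since $\sqrt{-1}\in P_n$ and there are newforms of level $2^n$ with primitive character. So if $u\in U$ acts trivially on the part of $L'$ abelian over $F$, then $u\in H_n$ and $t_1\in2^{r_1}\Z_2$. Comparing $r_D$ with $s_D$, it remains to show that $t_D\in2^{m-2}\Z_2$ for $D=5$, and also for $D=-1,-5$ when $n$ is odd.

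In each of these cases, Proposition~\ref{prop:M1} gives a newform of level $2^{2m+2}$ with symplectic type $\tau(K_D,\chi)$. It has a twist of level dividing $2^n$, by a character of conductor at most $m+1$. For $D=5$ this is part (d) of that proposition, and for $D=-1,-5$ it follows from (Q1) and (Q2). Hence $L'\supseteq K_D\un(\chi)$. So $\Nm_{F|K_D}u$ is killed by $X_D(2m+2)$, and $t_D\in2^{s_D(2m+2)}\Z_2=2^{m-2}\Z_2$. This proves the claim.

We now add the exceptional types. If two of conductor at most $n$ have the same projective representation, then they differ by a character of conductor at most $n$. They therefore generate the same extension of $P_n'$.

Suppose $M=1$. The character of a newform of $2$-power level is even, hence a square, so the form has a twist with trivial character. Only $\tauex2$ contributes, and $L'=P_n'E_2$ has degree $2^3$ over $P_n'$.

Suppose $M\ge3$. If $\gamma\in\Gamma$ fixes a primitive vector modulo $M$, then $M$ divides $\nrd(\gamma-1)\le4$. So the stabilizers of primitive vectors have order $1$ or $3$. By \eqref{eq:free} and Lemma~\ref{lem:JL}, every irreducible type of conductor at most $n$ is then the type of a newform of level dividing $N$. Thus all four exceptional projective representations contribute, and $[L':P_n']=2^{10}$ by Lemma~\ref{lem:indep}.
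\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} C.~J. Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\mathrm{GL}(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem{Car} H.~Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 409--468.

\bibitem{CO} H.~Cohen and J.~Oesterl\'e, \emph{Dimensions des espaces de formes modulaires}, Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 69--78.

\bibitem{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

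\bibitem{DFV} L.~Demb\'el\'e, N.~Freitas, and J.~Voight, \emph{On Galois inertial types of elliptic curves over $\Q_p$}, arXiv preprint, 2022.

\bibitem{Edi} B.~Edixhoven, \emph{Minimal resolution and stable reduction of $X_0(N)$}, Ann. Inst. Fourier \textbf{40} (1990), 31--67.

\bibitem{SGA7} A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{JL} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{Kri} M.~Krir, \emph{Degr\'e d'une extension de $\Q_p^{\mathrm{nr}}$ sur laquelle $J_0(N)$ est semi-stable}, Ann. Inst. Fourier \textbf{46} (1996), 279--291.

\bibitem{MC} K.~McMurdy and R.~Coleman, \emph{Stable reduction of $X_0(p^3)$}, Algebra Number Theory \textbf{4}:4 (2010).

\bibitem{PR} B.~Poonen and E.~Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012), 245--269.

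\bibitem{Weil} A.~Weil, \emph{Exercices dyadiques}, Invent. Math. \textbf{27} (1974), 1--22.

\bibitem{Wei09} J.~Weinstein, \emph{Hilbert modular forms with prescribed ramification}, Int. Math. Res. Not. (2009), 1388--1420; arXiv:0801.4416.

\bibitem{Wei16} J.~Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. \textbf{205} (2016), 459--526.

\end{thebibliography}

\end{document}
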